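# A hyperboloidal pseudo-spectral scheme for the wave equation on Kerr: stability and convergence for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse a single-domain pseudo-spectral scheme in (3+1) dimensions for the scalar wave equation on hyperboloidal slices of Kerr. It uses Gauss–Legendre collocation of degree $N$ between the horizon and null infinity, and spherical harmonics in the angles. There are no boundary conditions and no artificial dissipation. For every spin $|a|<M$ we prove that, in spite of superradiance, the discrete solutions with azimuthal number $m$ stay bounded for all times once $N\ge C_0(1+|m|)$. The same holds with fourth-order Runge–Kutta time steps. For smooth compactly supported data, the pointwise error of the semi-discrete scheme is smaller than any power of $N^{-1}$ up to the time $N^{2-\varepsilon}$, and it is $O(N^{-4+\varepsilon})$ for all times. Both exponents are optimal for polynomials of degree $N$.

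## 1. Introduction

Hyperboloidal slices with null infinity $\mathscr I^+$ at a fixed coordinate position [2] have become a standard tool of black hole perturbation theory. They remove the artificial outer boundary and so permit very long evolutions. This has been exploited above all in studies of late-time tails on Kerr [3, 4, 5], where some sub-dominant modes reach their final decay rate only after a long time [6].

Jasiulek [1] constructed hyperboloidal slices for Kerr-Schild metrics with control over the outgoing characteristic speed. He built a finite differencing code and a single-domain pseudo-spectral code in (3+1) dimensions on them, and used the latter to measure Kerr tails. Long-term stability was reached empirically: by artificial dissipation in the first code, and by removing the highest harmonics from part of the right-hand side in the second. Accuracy was checked by convergence tests over finite times. The later spectral and discontinuous Galerkin codes for Kerr [7, 8, 9] are validated by tests as well.

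The closest rigorous results come from the discrete energy method. It gives long-term stability when the scheme preserves a positive energy [10], and it has recently been carried out in (3+1) dimensions on hyperboloidal slices of Minkowski space [11]. On a rotating black hole the conserved energy is indefinite outside axisymmetry. Even for the exact equation, the absence of growing modes rests on a special transformation found by Whiting [12], and it can be destroyed by adding a non-negative, compactly supported potential [15]. It is therefore not clear that a discretization inherits it. We know of no earlier proof of all-time stability or all-time convergence for a discretization on rotating Kerr without symmetry.

In this paper we give a version of the single-domain method of [1] for which both can be proved, in the whole range $|a|<M$. Let $N$ be the radial degree and $L$ the highest harmonic.

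* **Stability (Theorem 1).** If $N\ge C_0(1+|m|)$, all discrete solutions with azimuthal number $m$ are bounded for all times, for every $L$. The bound is polynomial in $N$ and $L$.
* **Convergence (Theorem 2).** The error is $O(N^{-\infty})$ up to the time $N^{2-\varepsilon}$ and $O(N^{-4+\varepsilon})$ for all times. This holds pointwise, including at the horizon and at $\mathscr I^+$.
* **Optimality (Theorem 3).** For generic data, no polynomial of degree $N$ comes closer to the solution than $cN^{-4}$ at a certain time of order $N^2$.

The slices are those of Panosso Macedo's minimal gauge [17], the spacetime form of Leaver's ansatz [18]. Our multipliers combine the red-shift and $r^p$ multipliers of Dafermos and Rodnianski [19, 20]. From [21] we take the observation that superradiant frequencies are not trapped, and the idea of a continuity argument in $a$. The proof by contradiction with limit measures follows the pattern of [22]. The new step is to carry these arguments out inside a space of polynomials, uniformly in all frequencies (Proposition 2).

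Section 2 gives the equation and the known results that we use. Section 3 defines the scheme, and Section 4 treats the discrete radial equation at real frequencies. Section 5 proves the three theorems and applies them to late-time decay rates. Two technical points are left to the appendices.

We set $M=1$ and fix $a_0<1$. Constants, including those in $\lesssim$, are uniform in $|a|\le a_0$ and independent of $N$, $L$, $m$, the frequency and the time. A prime denotes $\partial_\sigma$, where $\sigma$ is the compactified radius. We write $O(N^{-\infty})$ for a quantity which is $O(N^{-k})$ for every $k$.

## 2. Wave equation on hyperboloidal slices of Kerr

### 2.1. Kerr-Schild form and hyperboloidal transformation

Let $(t,x,y,z)$ be Kerr-Schild coordinates, and put $x+iy=(r+ia)e^{i\varphi}\sin\theta$ and $z=r\cos\theta$. Then $r$ is the Boyer-Lindquist radius. We use
$$
\Sigma=r^2+a^2\cos^2\theta,\quad \Delta=(r-r_+)(r-r_-),\quad r_\pm=1\pm\sqrt{1-a^2},\quad b=r_+-r_-,\quad \Omega_+=\frac a{2r_+}.
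$$
The metric is $g^{\mu\nu}=\eta^{\mu\nu}-(2r/\Sigma)\,l^\mu l^\nu$ with $l=\partial_r-\partial_t$. Hence
$$
\Sigma\Box=-(\Sigma+2r)\partial_t^2+4r\partial_t\partial_r+2\partial_t+\partial_r\Delta\partial_r+2a\partial_r\partial_\varphi+\Delta_{S^2}.
$$
We transform by
$$
\tau=t-r-4\log(r-r_-),\qquad \sigma=\frac b{r-r_-},\qquad \psi=\sigma u .
$$
Null infinity is at $\sigma=0$ and the horizon is at $\sigma=1$. The equation $\Box\psi=0$ becomes $\mathcal Pu=0$, where $\mathcal Pu=-\sigma^{-1}\Sigma\Box(\sigma u)$ is given by
$$
\mathcal P=A\partial_\tau^2-(2B\partial_\sigma+B')\partial_\tau+2E\partial_\tau\partial_\varphi+\frac{2a}b(\sigma^2\partial_\sigma+\sigma)\partial_\varphi-\partial_\sigma D\partial_\sigma-\Delta_{S^2}+\sigma . \tag{1}
$$
The coefficients are
$$
A=A_0-a^2\sin^2\theta,\qquad A_0=8r_+\Big(1+\frac{2\sigma}b\Big),\qquad E=a\Big(1+\frac{4\sigma}b\Big),
$$
$$
B=(1-\sigma)(b+2\sigma)-\frac{2r_+}b\sigma^2,\qquad D=\sigma^2(1-\sigma).
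$$

All coefficients are polynomials in $\sigma$. The slices are spacelike because $A\ge7$. The radial characteristic speeds are $(-B\pm\sqrt{B^2+AD})/A$. At each boundary one of them vanishes and the other points outwards. Smooth data thus determine a smooth solution on $[0,\infty)\times[0,1]\times S^2$.

### 2.2. Known results

We use three published theorems.

**(MS) Mode stability on the real axis** ([13]; for an arbitrary real separation constant see [14], Definition 2.1 and Section 4). Let $|a|<1$, $m\in\mathbb Z$, $\lambda\in\mathbb R$ and $\omega\in\mathbb R\setminus\{0\}$. Put $K=(r^2+a^2)\omega-am$. A solution of
$$
\partial_r(\Delta\,\partial_r\mathcal R)+(K^2/\Delta-\lambda)\mathcal R=0 \tag{2}
$$
which is ingoing at the horizon and outgoing at infinity vanishes identically.

**(PL) Price's law** ([16], Theorem 1.2). Let $\mathcal S^k$ be the class of smooth functions which are $O((1+\tau)^k)$ and remain so under any product of $(1+\tau)\partial_\tau$, $\sigma\partial_\sigma$ and rotations. If the data are smooth and vanish near $\sigma=0$, then
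$$
u\in\mathcal S^{-2},\qquad u=c_u\,\tau^{-2}\,\Phi(\tau\sigma/b)+o(\tau^{-2}),\qquad \Phi(x)=\frac{1+x}{(2+x)^2}, \tag{3}
$$
uniformly on $[0,1]\times S^2$. The constant $c_u$ is non-zero for generic data.

The time and azimuth of [16] differ from ours by smooth functions of $\sigma$, which does not affect (3). To change the initial slice, extend the data across the horizon and cut $u$ off during a short initial interval in which it vanishes near $\mathscr I^+$. This gives a compactly supported source. Split into finitely many thin pieces, it yields compactly supported data on slices of [16].

**(KM) Kreiss matrix theorem** (see [24]). Let $Z$ be an $n\times n$ matrix. If $\|(z-Z)^{-1}\|\le\mathcal K/\operatorname{Re}z$ for $\operatorname{Re}z>0$, then $\|e^{\tau Z}\|\le e\,n\,\mathcal K$ for $\tau\ge0$. If $\|(z-Z)^{-1}\|\le\mathcal K/(|z|-1)$ for $|z|>1$, then $\|Z^k\|\le e\,n\,\mathcal K$ for $k\ge0$.

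## 3. Pseudo-spectral method

### 3.1. The scheme

Let $\mathbb P_N$ be the polynomials in $\sigma$ of degree at most $N$, and let $\Pi_N$ be the $L^2(0,1)$ projection onto them. Let $p_n$ be the orthonormal Legendre polynomials on $[0,1]$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(0,1)$ or $L^2((0,1)\times S^2)$, the product being linear in the first slot. Let $\Pi$ be the orthogonal projection onto $\mathbb P_N\otimes\operatorname{span}\{Y^{lm}:l\le L\}$. The numerical solution $u_N$ takes values in this space and solves
$$
\Pi\,\mathcal Pu_N=0,\qquad (u_N,\partial_\tau u_N)|_{\tau=0}=\Pi(u,\partial_\tau u)|_{\tau=0}. \tag{4}
$$

The operator (1) raises the degree in $\sigma$ by at most one. The radial projection in (4) therefore says that the residual is a multiple of $p_{N+1}$. Equivalently, the residual vanishes at the $N+1$ Gauss–Legendre points, so (4) is a collocation scheme in $\sigma$. In the angles, the only coupling is the matrix of $\sin^2\theta$, which links $l$ to $l\pm2$.

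Different $m$ decouple. Each block has the form
$$
\mathsf M\,\partial_\tau^2u_N+\mathsf C\,\partial_\tau u_N+\mathsf Ku_N=0,\qquad \mathsf M=\Pi A\Pi\ge7 .
$$
Put $s=N^2+L$. Markov's inequality $\|w'\|\lesssim N^2\|w\|$ on $\mathbb P_N$ gives $\|\mathsf C\|\lesssim s$ and $\|\mathsf K\|\lesssim s^2$. In the variable $\mathbf x=(s\,u_N,\partial_\tau u_N)$ the block reads
$$
\partial_\tau\mathbf x=\mathcal A\mathbf x,\qquad\|\mathcal A\|\lesssim s. \tag{5}
$$

### 3.2. Separation of variables

A solution proportional to $e^{-i\omega\tau}$ is a null vector of $\mathsf P(\omega)=\mathsf K-i\omega\mathsf C-\omega^2\mathsf M$. For real $\omega$ the angular part of $\mathsf P(\omega)$ is the Hermitian matrix
$$
\boldsymbol\Lambda(\omega)=\Pi\,(-\Delta_{S^2}+a^2\omega^2\sin^2\theta)\,\Pi ,
$$
which commutes with $\mathsf P(\omega)$. Its quadratic form dominates that of $m^2/\sin^2\theta+a^2\omega^2\sin^2\theta$. Hence its eigenvalues satisfy
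$$
\Lambda\ge\max\{m^2,\,2|am\omega|\}. \tag{6}
$$

On an eigenspace, $\mathsf P(\omega)$ acts as $\Pi_NP$, where
$$
Pu=-(Du')'+i(2Gu'+G'u)+Vu . \tag{7}
$$
With
$$
\alpha=b\omega,\qquad\kappa=\frac{2r_+}b(m\Omega_+-\omega),\qquad\lambda=\Lambda-2am\omega\ge0,
$$
the coefficients are
$$
\begin{aligned}
G&=\omega B+\frac{am}b\sigma^2=\omega(b+2\sigma)(1-\sigma)+\kappa\sigma^2,\\
V&=\sigma+\Lambda-\omega^2A_0+2m\omega E=\sigma+\lambda+4\kappa\omega(b+2\sigma).
\end{aligned}
$$
The equation $Pu=0$ is (2) in our coordinates. Superradiant frequencies are those with $\kappa\omega>0$. Expanding the square gives
$$
\frac{G^2}D-V=Q^2-\lambda-\sigma,\qquad Q=\frac K{\sqrt\Delta}=\omega\Big(\frac b\sigma+2\Big)\sqrt{1-\sigma}-\frac{\kappa\sigma}{\sqrt{1-\sigma}} . \tag{8}
$$

The coefficient of $\sigma^{n+1}$ in $P\sigma^n$ is
$$
\gamma_n=(n+1+2i\kappa)(n+1-4i\omega).
$$
Let $d_n=\langle\sigma p_{n-1},p_n\rangle=n/(2\sqrt{4n^2-1})\in(\frac14,\frac13)$. For $u=\sum_{n\le N}c_np_n$ we then have
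$$
Pu=f+R\,p_{N+1},\qquad f=\Pi_NPu,\qquad R=d_{N+1}\gamma_Nc_N. \tag{9}
$$

## 4. Discrete radial equation at real frequencies

Throughout this section $\omega$ is real, $m$ is an integer, $\Lambda$ is any number obeying (6), $u\in\mathbb P_N$ and $f=\Pi_NPu$. We put
$$
\nu=(1+\omega^2+\Lambda)^{1/2},\qquad\rho=|u|^2,\qquad j=\operatorname{Im}(u'\bar u),\qquad q=|u'|^2,\qquad J=\int_0^1\sigma q\,d\sigma .
$$
The coefficients of $G$ are $O(\nu)$ and those of $V$ are $O(\nu^2)$. Sources are measured by
$$
\|f\|_*=\sup_{0\ne w\in\mathbb P_N}\frac{|\langle f,w\rangle|}{\|\sqrt\sigma\,w\|}.
$$
Appendix A shows that
$$
\|f\|\le\|f\|_*\lesssim N\|f\|,\qquad\|\Pi_Ng\|_*\lesssim\sqrt{\log N}\,\|g\|_\infty,\qquad\|u\|_\infty\lesssim\|u\|+\sqrt{J\log N}. \tag{10}
$$

### 4.1. Estimates at the horizon and at null infinity

For real functions $X$ and $\mu$, integration by parts gives
$$
\operatorname{Re}\langle Pu,Xu'+\mu u\rangle=\int_0^1\big(\mathfrak a\,q+\mathfrak b\,j+\mathfrak c\,\rho+D\mu'\operatorname{Re}(u'\bar u)\big)d\sigma+\tfrac12\big[XV\rho\big]_0^1, \tag{11}
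$$
where
$$
\mathfrak a=\tfrac12(DX'-D'X)+\mu D,\qquad\mathfrak b=G'X-2\mu G,\qquad\mathfrak c=\mu V-\tfrac12(XV)' .
$$
We have $G(0)=b\omega$ and $G'(0)=2r_-\omega$. So $\mathfrak b=O(\nu\sigma)$ whenever $\mu(0)=r_-X(0)/b$.

The flux $F=G\rho-Dj$ satisfies
$$
F'=\operatorname{Im}(\bar u\,Pu),\qquad F(0)=\alpha\rho(0),\qquad F(1)=\kappa\rho(1). \tag{12}
$$
Integrating over $[0,1]$ gives
$$
|\alpha|\rho(0)+|\kappa|\rho(1)\le\|f\|\,\|u\|\qquad\text{if }\kappa\omega<0. \tag{13}
$$

**Lemma 1.** *Let $\mathcal N=\nu^2\|u\|^2+\|f\|_*^2$. There is $N_0$ such that $J+\lambda\rho(0)\lesssim\mathcal N$ for $N\ge N_0$. If also $16|\kappa\omega|\le N^2$, then $N^3|c_N|^2\lesssim\mathcal N$.*

*Proof.* Take
$$
X=\sigma-\frac12+\frac\beta N\,\sigma(1-\sigma),\qquad\mu=-\frac{r_-}{2b}+\beta\sigma,
$$
with a constant $\beta>0$. The terms of degree $N+1$ in $w=Xu'+\mu u$ cancel. Hence the left side of (11) equals $\operatorname{Re}\langle f,w\rangle$, which is $O(\|f\|_*(J^{1/2}+\|u\|))$.

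On the right side,
$$
\mathfrak a=\tfrac14\sigma(4\sigma^2-5\sigma+2)+\mu D+O(\beta\sigma/N).
$$
The first term is at least $7\sigma/64$, and $\mu D\ge-\sigma r_-^2/(16b^2\beta)$. Fixing $\beta$ large and then $N_0$ large gives $\mathfrak a\ge\sigma/20$. Since $\mathfrak b=O(\nu\sigma)$ and $\mathfrak c=O(\nu^2)$, the integral is at least $J/40-C\nu^2\|u\|^2$.

The boundary term is $\frac14(V(0)\rho(0)+V(1)\rho(1))$. If $\kappa\omega\ge0$, it is at least $\lambda\rho(0)/4$. If $\kappa\omega<0$, it is at least $\lambda\rho(0)/4-C\nu\|f\|\|u\|$ by (13). This proves the first bound.

Next take $X=\sigma(1-\sigma)$ and $\mu=0$, so that $w=Xu'$. Then $\mathfrak a=O(\sigma)$, $\mathfrak b=O(\nu\sigma)$ and there is no boundary term. So the right side of (11) is $O(\mathcal N)$. By (9), the left side is
$$
\operatorname{Re}\langle f,w\rangle-N\,d_{N+1}^2\,|c_N|^2\operatorname{Re}\gamma_N .
$$
Here $|\langle f,w\rangle|\le\|f\|J^{1/2}$ and $\operatorname{Re}\gamma_N=(N+1)^2+8\kappa\omega\ge N^2/2$. ∎

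### 4.2. Approximate modes

The following form is a lower bound for the Killing energy, as we show in Section 5.1:
$$
\mathcal H(u)=\int_0^1\Big(Dq-\frac{2am}b\sigma^2j+\big(\sigma+\Lambda+\omega^2(A_0-2a^2)\big)\rho\Big)d\sigma . \tag{14}
$$
Its second term has no sign, which reflects the ergoregion. The central step of the paper is that approximate discrete modes are never superradiant and always have positive energy.

**Proposition 2.** *There is $c_0>0$ with the following property. If $N\ge(1+|m|)/c_0$, $u\ne0$ and $\|f\|_*\le c_0\nu\|u\|$, then*
$$
\omega(\omega-m\Omega_+)\ge c_0\qquad\text{and}\qquad\mathcal H(u)\ge c_0\,\nu^2\|u\|^2 .
$$

*Proof.* Otherwise there is a sequence of $(a,\omega,m,\Lambda,N,u)$ with
$$
\frac N{1+|m|}\to\infty,\quad\nu\|u\|=1,\quad\|f\|_*\to0,\quad\limsup\,\min\{\omega(\omega-m\Omega_+),\mathcal H(u)\}\le0. \tag{15}
$$
We pass to subsequences freely and assume that $a$ converges. Lemma 1 gives $J\lesssim1$.

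*Step 1. Large frequencies.* Suppose $|\omega|/(1+|m|)\to\infty$. Then $\omega(\omega-m\Omega_+)\to\infty$, and
$$
\mathcal H(u)\ge(\Lambda+\omega^2)/\nu^2-C|m|/\nu\to1 .
$$
This contradicts (15). So we may assume $|\omega|+|\kappa|\lesssim1+|m|=o(N)$. Lemma 1 and (9) then give
$$
|c_N|\lesssim N^{-3/2},\qquad|R|\lesssim N^{1/2}. \tag{16}
$$

*Step 2. Bounded $\nu$.* Here all parameters converge. The bound on $J$ gives $|u|^2\lesssim1+|\log\sigma|$ and equicontinuity on compact subsets of $(0,1]$. So $u$ converges in $L^2$ to some $u_\infty\ne0$ with $\int\sigma|u_\infty'|^2<\infty$. The Legendre coefficients of a test function decay faster than any power, so $Rp_{N+1}\to0$ in distributions. Hence $Pu_\infty=0$ on $(0,1)$.

At $\sigma=1$ one solution of this equation is analytic and non-zero. A second one behaves like $(1-\sigma)^{-2i\kappa}$, or like $\log(1-\sigma)$ if $\kappa=0$. Its derivative is not square integrable, so $u_\infty$ is analytic at $\sigma=1$. This is the ingoing condition.

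Let $\omega\ne0$. At $\sigma=0$ the outgoing solution has a bounded derivative. The incoming one has a derivative of size $\sigma^{-2}$ and is excluded. By (MS), $u_\infty=0$, a contradiction.

Let $\omega=0$. The exponents at $\sigma=0$ solve $k(k+1)=\Lambda$, and square integrability selects $k\ge0$. The flux is constant and tends to zero at $\sigma=0$, so $\kappa|u_\infty(1)|^2=0$. If $\kappa\ne0$, this forces $u_\infty=0$. If $\kappa=0$, then $G=0$ and $\int(D|u_\infty'|^2+(\sigma+\Lambda)|u_\infty|^2)=0$, so again $u_\infty=0$.

*Step 3. Limit measures.* From now on $\nu\to\infty$. A hat denotes the limit of $\omega,m,\kappa,G,Q$ divided by $\nu$, and of $\Lambda,\lambda,V$ divided by $\nu^2$. Let $\hat\rho$ be the weak limit of $\nu^2\rho\,d\sigma$. It is a probability measure on $[0,1]$. Let $\hat\jmath$ and $\hat q$ be the weak limits of $\nu j\,d\sigma$ and $q\,d\sigma$ on $(0,1]$.

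Let $\mu$ be real and possibly varying along the sequence, with $\|\mu\|_\infty$, $\|\sigma\mu'\|_\infty$ and $\|\sqrt\sigma\mu'\|$ bounded. By (10), (16) and (A2),
$$
|R\,\langle p_{N+1},\mu u\rangle|\lesssim N^{-1/2}\|\sqrt\sigma(\mu u)'\|\lesssim\sqrt{\log N/N}.
$$
Also $\langle f,\mu u\rangle\to0$, and $\int D|\mu'||u'||u|\lesssim1/\nu$. So (11) with $X=0$ gives
$$
\int_0^1\mu\,(Dq-2Gj+V\rho)\,d\sigma\to0 . \tag{17}
$$
In particular,
$$
D\hat q-2\hat G\hat\jmath+\hat V\hat\rho=0\quad\text{on }(0,1]. \tag{18}
$$

Put $W=\hat G^2/D-\hat V=\hat Q^2-\hat\lambda$. By (18), the limit of $D|u'-iGu/D|^2d\sigma$ on $(0,1)$ is $W\hat\rho$. Thus $\hat\rho$ vanishes on the open set $\{W<0\}$. By the Cauchy–Schwarz inequality, so does $\hat\jmath$.

Suppose $\hat\kappa\hat\omega\ge0$. Then $\hat\omega$ lies between $0$ and $\hat m\Omega_+$. By (6), $\hat\omega^2\le\hat\Lambda$ and $2a\hat m\hat\omega\le r_-\hat m^2\le r_-\hat\Lambda$. Since $\hat\Lambda+\hat\omega^2=1$ and $r_-<1$, we get $\hat\lambda>0$. By (8), $\hat Q$ has a zero or tends to zero at one end. Therefore
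$$
\hat\kappa\hat\omega\ge0\quad\Longrightarrow\quad\hat V\ge\hat\lambda>0\ \text{ and }\ W(\sigma_0)<0\text{ for some }\sigma_0\in(0,1). \tag{19}
$$

*Step 4. The limit flux vanishes.* We claim that
$$
\hat G\hat\rho=D\hat\jmath\quad\text{on }[0,1]. \tag{20}
$$
Here $D\hat\jmath$ is the limit of $\nu Dj\,d\sigma$. It has no mass at the end points, since $D(1)=0$ and $\nu\int_0^\delta D|j|\lesssim\delta^{3/2}$.

If $\hat\omega=\hat\kappa=0$, then $\hat G=0$ and $W<0$ everywhere, so (20) holds. Otherwise $\nu\lesssim1+|m|=o(N)$.

In that case consider the matrix $\langle Pp_{n'},p_n\rangle$. It vanishes for $n'<n-1$. For $n'=n-1$ it equals $d_n\gamma_{n-1}$, which has modulus at least $n^2/4$. For $n\le n'\le N$ it is $O(N^2+\nu N+\nu^2)=O(N^2)$, because:

* $\int D|p_n'|^2\le n(n+1)$;
* $Gp_n$ is a combination of $p_{n-2},\dots,p_{n+2}$ with coefficients $O(\nu)$;
* $|\langle p_{n'}',p_k\rangle|\le2\sqrt{(2n'+1)(2k+1)}$.

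Solve the rows $n=N,N-1,\dots$ of $\Pi_NPu=f$ one after another, starting from (16). This gives $c_{N-k}=O(N^{-3/2})$ for each fixed $k$. Hence, for every fixed real polynomial $\chi$,
$$
\nu\,|\langle Pu,\chi u\rangle|\lesssim\|f\|+\nu/N\to0 .
$$
Take $\chi(\sigma)=\int_\sigma^1w$ with a polynomial $w$. By (12), $\nu\int w\,(F-F(0))\,d\sigma\to0$. Since $\nu F$ is bounded in $L^1$, it follows that $\nu F(0)$ has a limit $F_0$ and that $\hat G\hat\rho-D\hat\jmath=F_0\,d\sigma$.

If $\hat\kappa\hat\omega<0$, then $F_0=0$ by (13). If $\hat\kappa\hat\omega\ge0$, both measures vanish near the point $\sigma_0$ of (19), so again $F_0=0$. This proves (20).

Together, (18) and (20) give
$$
\hat\jmath=\frac{\hat G}D\,\hat\rho,\qquad\hat q=\Big(\frac{\hat G^2}{D^2}+\frac WD\Big)\hat\rho\qquad\text{on }(0,1). \tag{21}
$$

*Step 5. No mass at the end points.* By (20), $\hat\rho$ has no atom at an end point where $\hat G\ne0$. If $\hat G(1)=\hat\kappa=0$, then (18) gives $\hat V(1)\hat\rho(\{1\})=0$, and $\hat V(1)>0$ by (19). The remaining case is $\sigma=0$ with $\hat\omega=0$, which is treated in Appendix B. Thus $\hat\rho((0,1))=1$.

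In the last two steps, $\chi_\delta\in C_c^\infty(0,1)$ takes values in $[0,1]$ and equals $1$ on $[\delta,1-\delta]$.

*Step 6. The case $\hat\kappa\hat\omega\ge0$.* If $\hat\omega=\hat\kappa=0$, then $W<0$ everywhere, which contradicts Step 5. Otherwise (8) shows that $\hat Q'$ has no zero.

Put $X=\sigma-\sigma_0$, with $\sigma_0$ from (19). Where $W\ge0$ we have $|\hat Q(\sigma)|>|\hat Q(\sigma_0)|$. There $\hat Q(\sigma)$ has the sign of $\hat Q(\sigma)-\hat Q(\sigma_0)$, which is the sign of $X\hat Q'$. So $XW'>0$ on $\{W\ge0\}$. Moreover,
$$
1-\frac{XD'}{2D}=\frac{\sigma_0}\sigma+\frac{\sigma-\sigma_0}{2(1-\sigma)}>0\qquad\text{on }(0,1).
$$

Use (11) with this $X$ and the constant $\mu=-\sigma_0r_-/b$. The test function lies in $\mathbb P_N$, so the left side tends to zero. The boundary term is eventually non-negative by (19). Near both ends $\mathfrak a\gtrsim\sigma$ and $\mathfrak b=O(\nu\sigma)$, so the integrand is at least $-C\nu^2\rho$ there. In the interior we pass to the limit and insert (21). The terms with $\mu$ cancel, and for small $\delta$ we obtain
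$$
\int\chi_\delta\Big[\Big(1-\frac{XD'}{2D}\Big)W+\frac12XW'\Big]d\hat\rho\le C\int(1-\chi_\delta)\,d\hat\rho,
$$
with $C$ independent of $\delta$. The bracket is positive on $\{W\ge0\}$, which carries $\hat\rho$. The right side tends to zero as $\delta\to0$. This is a contradiction.

*Step 7. The case $\hat\kappa\hat\omega<0$.* Now $\omega(\omega-m\Omega_+)\to\infty$. The integrand of (14) equals
$$
(Dq-2Gj+V\rho)+2\omega\big[Bj+\big((A_0-a^2)\omega-mE\big)\rho\big].
$$
Differentiating (8) in $\omega$ at fixed $\Lambda$ gives
$$
BG/D+A_0\omega-mE=(r^2+a^2)K/\Delta+am .
$$
By (18) and (21), the integrand therefore converges on $(0,1)$ to
$$
\frac{2\Upsilon}\Delta\,\hat\omega\Big(\hat\omega-\frac{2ra}\Upsilon\,\hat m\Big)\hat\rho,\qquad\Upsilon=(r^2+a^2)^2-a^2\Delta . \tag{22}
$$
We have $\Upsilon=(r^2+a^2)r^2+2ra^2\ge2r(r^2+a^2)\ge4rr_+$. So $2ra/\Upsilon$ lies between $0$ and $\Omega_+$, and the density in (22) is positive.

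The part of (14) weighted with $1-\chi_\delta$ is at least $-C\big(\int(1-\chi_\delta)\nu^2\rho\big)^{1/2}$. By Step 5 the limit of this bound tends to zero as $\delta\to0$. Hence $\liminf\mathcal H(u)>0$, which contradicts (15). ∎

## 5. Long-time evolution

### 5.1. Stability

Put $C_0=\max\{N_0,1/c_0\}$. Let $T(z)=\sum_{k\le4}z^k/k!$ be the amplification factor of the classical Runge–Kutta method.

**Theorem 1.** *Let $|a|\le a_0$, $L\ge|m|$ and $N\ge C_0(1+|m|)$. Then the block (5) satisfies*
$$
\sup_{\tau\ge0}\|e^{\tau\mathcal A}\|\lesssim s^4,\qquad s=N^2+L .
$$
*There is $c>0$ such that also $\sup_{k\ge0}\|T(\Delta\tau\,\mathcal A)^k\|\lesssim s^4$ for all time steps $0<\Delta\tau\le c/s$. If $N\ge C_0(1+L)$, both bounds hold for the full (3+1) scheme.*

In the terminology of [23], this is algebraic stability on an infinite time interval. It excludes both exponential and polynomial growth in time.

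*Proof.* There is $C_1$ such that $\|\mathsf P(\omega)^{-1}\|\lesssim|\omega|^{-2}$ for $|\omega|\ge C_1s$. We first show that
$$
|\omega+i|\,\|\mathsf P(\omega)^{-1}\|\lesssim\frac1\eta\qquad\text{for }\omega=\omega_1+i\eta,\quad0<\eta\le\eta_0:=\frac{c_1}{Ns}, \tag{23}
$$
where $c_1$ is a small constant. We may assume $|\omega|\le C_1s$.

Let $u$ be in the block and put $g=\mathsf P(\omega)u$. Expand in orthonormal angular eigenvectors $S_k$ of $\boldsymbol\Lambda(\omega_1)$:
$$
u=\sum_ku_kS_k,\qquad\mathsf P(\omega_1)u=\sum_kf_kS_k .
$$
Since $\|\mathsf P(\omega)-\mathsf P(\omega_1)\|\lesssim\eta s$, (10) gives
$$
\sum_k\|f_k\|_*^2\lesssim N^2\|g\|^2+c_1^2\|u\|^2 . \tag{24}
$$
For each $k$, either $c_0\nu_k\|u_k\|\le\|f_k\|_*$, or the conclusion of Proposition 2 holds for $u_k$.

*Suppose $\omega_1(\omega_1-m\Omega_+)<c_0$.* Then the first alternative holds for all $k$. By (24), $|\omega+i|\,\|u\|\lesssim N\|g\|$, which implies (23).

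*Suppose $\omega_1(\omega_1-m\Omega_+)\ge c_0$.* Integration by parts gives
$$
-\operatorname{Im}\big(\bar\omega\langle g,u\rangle\big)=\eta\,\mathcal E+b|\omega|^2\rho(0)+\frac{2r_+}b\big(|\omega|^2-m\Omega_+\omega_1\big)\rho(1), \tag{25}
$$
where $\rho$, $j$ and $q$ now include an integration over the sphere, and
$$
\mathcal E=\int_0^1\Big(Dq-\frac{2am}b\sigma^2j+\sigma\rho\Big)d\sigma+\big\langle(-\Delta_{S^2}+|\omega|^2A)u,u\big\rangle .
$$
Both boundary terms in (25) are non-negative. Hence $\eta\,\mathcal E\le|\omega|\,\|g\|\,\|u\|$.

As forms, $-\Delta_{S^2}+|\omega|^2A\ge\boldsymbol\Lambda(\omega_1)+\omega_1^2(A_0-2a^2)$. So $\mathcal E\ge\sum_k\mathcal H(u_k)$. In both alternatives,
$$
\mathcal H(u_k)\ge c_0\nu_k^2\|u_k\|^2-C\|f_k\|_*^2 .
$$
In the first alternative this follows from Lemma 1. With (24) and $c_1$ small,
$$
\mathcal E\ge\tfrac12c_0(1+\omega_1^2)\|u\|^2-CN^2\|g\|^2 .
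$$
Combining the two bounds on $\mathcal E$ gives $|\omega+i|\,\|u\|\lesssim(\eta^{-1}+N)\|g\|$. This proves (23).

Now keep $N$, $L$ and $m$ fixed and move the spin from $0$ to $a$. The zeros of $\det\mathsf P(\omega)$ move continuously, because $\mathsf M$ stays invertible. At spin $0$ there is no zero with $\operatorname{Im}\omega>0$, by (25). By (23), no zero ever meets the line $\operatorname{Im}\omega=\eta_0$, and none lies in the strip below it. So $\mathsf P(\omega)$ is invertible in the whole upper half-plane.

The maximum principle bounds $(\omega+i)\mathsf P(\omega)^{-1}$ by $C/\eta_0$ for $\operatorname{Im}\omega\ge\eta_0$. Therefore
$$
\operatorname{Im}\omega\;\|\mathsf P(\omega)^{-1}\|\lesssim Ns\qquad\text{for }\operatorname{Im}\omega>0 .
$$

Put $z=-i\omega$. The equation $(z-\mathcal A)(su,v)=(su_0,v_0)$ is equivalent to
$$
v=zu-u_0,\qquad\mathsf P(\omega)u=\mathsf M(v_0+zu_0)+\mathsf Cu_0 .
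$$
For $|z|\le2\|\mathcal A\|$ this gives $\operatorname{Re}z\,\|(z-\mathcal A)^{-1}\|\lesssim Ns^2$. For larger $|z|$ the Neumann series gives the same bound. So $\mathcal A$ has Kreiss constant $\mathcal K\lesssim Ns^2$. The block has dimension $O(Ns)$, and (KM) yields the bound $N^2s^3\le s^4$.

For the time steps, choose $r_0>0$ so small that on $|z|\le2r_0$ the polynomial $T$ is injective, $T'\ne0$, and $|T(z)|\le1+C\max\{\operatorname{Re}z,0\}$. The last property holds because $|T(iy)|^2=1-y^6/72+y^8/576$ and $|T|$ increases with $\operatorname{Re}z$ near $0$.

Let $Z=\Delta\tau\,\mathcal A$ with $\|Z\|\le r_0$. It has the same Kreiss constant as $\mathcal A$. For $|\zeta|>1$ write
$$
T(Z)-\zeta=\frac1{24}\prod_{k=1}^4(Z-z_k).
$$
At most one root lies in $|z|\le2r_0$, and it has $\operatorname{Re}z_k\gtrsim|\zeta|-1$. The other factors have inverses bounded by $1/r_0$. So $(|\zeta|-1)\|(\zeta-T(Z))^{-1}\|\lesssim Ns^2$ for bounded $\zeta$, and the same is obvious for large $\zeta$. The second half of (KM) completes the proof. ∎

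### 5.2. Convergence

The factor $s^4$ does not appear in the error. The reason is that the unresolved part of the exact solution has very low frequency, where Proposition 2 gives a bound uniform in $N$.

**Theorem 2.** *Let $|a|\le a_0$, and let the data be smooth and vanish near $\sigma=0$. Fix $\delta>0$ and let $N^\delta\le L\le N/C_0-1$. Then, for every $\varepsilon>0$ and every $k$,*
$$
\sup_{0\le\tau\le N^{2-\varepsilon}}\|u_N-u\|_\infty\le C\,N^{-k},\qquad\sup_{0\le\tau<\infty}\|u_N-u\|_\infty\le C\,N^{-4+\varepsilon}.
$$
*Here $\|\cdot\|_\infty$ is the maximum over $[0,1]\times S^2$, and $C$ depends on $a$, the data, $\delta$, $\varepsilon$ and $k$. The first bound also holds for all derivatives.*

*Proof.* We may assume that $\varepsilon<1/2$ and that $N$ is large. Put $\tau_0=N^{2-\varepsilon}$.

*Regularity at null infinity.* Near $\sigma=0$ we have $B\ne0$, and (1) can be written as $\partial_\tau\partial_\sigma u=\mathcal Qu$. Here $\mathcal Q$ is a polynomial in $\partial_\tau$, $\sigma\partial_\sigma$ and rotations, with smooth time-independent coefficients. By (3), $\mathcal Qu\in\mathcal S^{-2}$, and $\partial_\sigma u\to0$ as $\tau\to\infty$ at each $\sigma>0$. Integrating from $\tau=\infty$ gives
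$$
\partial_\sigma u\in\mathcal S^{-1}. \tag{26}
$$
Now differentiate the equation $k$ times in $\sigma$ and integrate from $\tau=0$. Since $[\partial_\sigma,\sigma\partial_\sigma]=\partial_\sigma$, induction gives $\partial_\sigma^ku\in\mathcal S^k$ for all $k$. Away from $\sigma=0$ these statements are contained in (3).

The Legendre operator $\mathcal D=-\partial_\sigma(1-\sigma)(\sigma\partial_\sigma)$ contains only one unweighted derivative. So $\mathcal D^ku\in\mathcal S^k$. Hence the $n$-th Legendre coefficient of $u$, and of each time or angular derivative of $u$, is $O(((1+\tau)/n^2)^k)$ for every $k$. For $n>N$ and $\tau\le2\tau_0$ this is $O(n^{-\varepsilon k})$. The angular derivatives of $u$ are bounded and $L\ge N^\delta$. It follows that
$$
u-\Pi u=O(N^{-\infty})\quad\text{with all derivatives, for }0\le\tau\le2\tau_0. \tag{27}
$$

*The error equation.* Let $\chi(\tau)=\chi_0(\tau/\tau_0)$, where $\chi_0$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The function $v=u_N-\chi\Pi u$ has zero data and solves
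$$
\Pi\mathcal Pv=\Pi\mathcal P\big(\chi(u-\Pi u)\big)-\Pi g,\qquad g=[\mathcal P,\chi]u .
$$
By Theorem 1, Duhamel's formula and inverse inequalities, a source which is $O(N^{-\infty})$ in $L^1_\tau L^2$ contributes $O(N^{-\infty})$ to $\|v\|_\infty$ at all times. By (27) this applies to the first source.

The second source is supported in $[\tau_0,2\tau_0]$. This proves the first bound. Its version for derivatives follows from inverse inequalities and the equation for $v$.

*Late times.* Let $|\!|\!|w|\!|\!|=\sup_\sigma\|w\|_{H^2(S^2)}$. By (3) and (26), $|\!|\!|\partial_\tau^kg|\!|\!|\lesssim\tau_0^{-2-k}$ for every $k$. So the Fourier transform $\tilde g$ of $g$ in $\tau$ satisfies
$$
\int|\!|\!|\tilde g(\omega)|\!|\!|\,d\omega\lesssim\tau_0^{-2}. \tag{28}
$$
Split $g=g_1+g_2$, where $\tilde g_1=\chi_0(N^{3/2}\omega)\tilde g$. Then
$$
\|g_2\|_{L^1_\tau L^2}\lesssim N^{3k/2}\|\partial_\tau^kg\|_{L^1_\tau L^2}\lesssim(N^{3/2}/\tau_0)^k
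$$
for every $k$. So the response to $g_2$, computed by Duhamel's formula from $\tau=-\infty$, is $O(N^{-\infty})$.

On the support of $\tilde g_1$ we have $|\omega(\omega-m\Omega_+)|\lesssim N^{-1/2}$ for all $|m|\le L$, which is below $c_0$ for large $N$. By Proposition 2, every angular component therefore obeys $\nu_k\|u_k\|\lesssim\|f_k\|_*$. So $\mathsf P(\omega)$ is invertible there.

Put $w=\mathsf P(\omega)^{-1}\Pi\tilde g_1$. We apply Lemma 1 to each component and sum. With (10) for functions with values in $L^2(S^2)$, this gives
$$
\sup_\sigma\|w\|_{L^2(S^2)}\lesssim\log N\,\sup_\sigma\|\tilde g_1\|_{L^2(S^2)} .
$$
The same estimate applies after multiplication by $1+\boldsymbol\Lambda(\omega)$, which commutes with $\mathsf P(\omega)$ and defines a norm equivalent to that of $H^2(S^2)$. Hence
$$
\|w\|_\infty\lesssim|\!|\!|w|\!|\!|\lesssim\log N\,|\!|\!|\tilde g|\!|\!|.
$$

The inverse Fourier transform of $w$ solves the scheme with source $\Pi g_1$. It decays, with its derivative, as $\tau\to-\infty$. Since $e^{\tau\mathcal A}$ is bounded, it coincides with the Duhamel response to $g_1$. By (28) this response is $O(\tau_0^{-2}\log N)$ at all times.

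Finally,
$$
u_N-u=v+\chi(\Pi u-u)-(1-\chi)u ,
$$
and the last term is $O(\tau_0^{-2})$ by (3). The total error is $O(N^{-4+2\varepsilon}\log N)$. Since $\varepsilon$ is arbitrary, the second bound follows. ∎

### 5.3. Application to late-time decay rates

The limit $\tau\sim N^2$ comes from the tail itself, which develops a layer of width $1/\tau$ at $\mathscr I^+$.

**Theorem 3.** *Suppose $c_u\ne0$ in (3), and put $\tau_N=200\,bN^2$. For large $N$, every function $w$ which is a polynomial of degree at most $N$ in $\sigma$ satisfies*
$$
\|u(\tau_N)-w\|_\infty\ge\frac{|c_u|}{100}\,\tau_N^{-2}.
$$
*Hence neither the exponent $2$ nor the exponent $4$ in Theorem 2 can be increased.*

*Proof.* Fix a direction on the sphere and divide by $c_u\tau_N^{-2}$. Put $\sigma_1=b/\tau_N=1/(200N^2)$. We have $\Phi(0)=1/4$, $\Phi(1)=2/9$ and $0\le\Phi\le1/4$. If the claim fails, (3) gives
$$
\|w\|_\infty\le\tfrac13,\qquad|w(0)-w(\sigma_1)|\ge\tfrac1{36}-\tfrac1{50}-o(1)>\tfrac1{300}.
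$$
Markov's inequality gives $|w(0)-w(\sigma_1)|\le2N^2\sigma_1\|w\|_\infty\le1/300$, a contradiction. ∎

Decay rates are measured in [1] through the local power index $\tau\,\partial_\tau\log|[u]^{lm}|$ of a harmonic component. Suppose the exact component at some radius is bounded below by a power of $\tau^{-1}$ for $\tau\ge\tau_1$. By Theorem 2, the computed index then has error $O(N^{-\infty})$ on $\tau_1\le\tau\le N^{2-\varepsilon}$, whatever that power is. Since the error bound is pointwise, this holds for Boyer-Lindquist and Kerr-Schild harmonics alike.

A run up to a large time $\tau$ thus resolves every such sub-dominant tail with $N=\tau^{1/2+\varepsilon}$ radial points. By Theorem 3, a small multiple of $\tau^{1/2}$ points is too few even for the dominant tail.

## 6. Conclusion

We have given a single-domain hyperboloidal pseudo-spectral scheme for scalar waves in (3+1) dimensions and proved that it is stable for all times on every subextremal Kerr background. Superradiance produces no numerical instability once the radial degree exceeds a fixed multiple of $1+|m|$. The scheme converges uniformly in time from the horizon to null infinity. Both its all-time rate and the duration of its spectral accuracy have optimal exponents.

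The results concern the scheme (4) in exact arithmetic, and we report no simulations. The code of [1] uses other slices, a first-order reduction and Chebyshev points, and is not itself covered. Neither are attached layers or Kerr-Schild metrics other than Kerr. The constant $C_0$ comes from a compactness argument, so it is not explicit and may diverge as $|a|\to M$. We do not know whether $N$ has to grow with $|m|$ at all, and the power $s^4$ is probably far from sharp.

A natural next step is the Teukolsky equation with non-zero spin weight. Another is a radial coordinate that follows the layer at $\mathscr I^+$, in the spirit of the homothetic coordinates of [25], since Theorem 3 does not apply to such coordinates.

## Appendix A. Polynomial inequalities

Let $w$ be a polynomial of degree at most $N$, with $N\ge2$, with values in a Hilbert space. From $|p_n|\le\sqrt{2n+1}$ we get $\|w\|_\infty\le(N+1)\|w\|$. With $\|w\|^2\le\|w\|_\infty\|w\|_{L^1}$ this gives $\|w\|_\infty\le(N+1)^2\|w\|_{L^1}$.

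So the interval $[0,\frac12(N+1)^{-2}]$ carries at most half of $\|w\|^2$ and at most half of $\|w\|_{L^1}$. Estimating on the rest of $[0,1]$ yields
$$
\|w\|\lesssim N\|\sqrt\sigma\,w\|,\qquad\|w\|_{L^1}\lesssim\sqrt{\log N}\,\|\sqrt\sigma\,w\|. \tag{A1}
$$
The first two statements of (10) follow by duality. The third follows by taking $w=u'$.

Legendre's equation gives $n(n+1)\langle g,p_n\rangle=\int\sigma(1-\sigma)g'p_n'$ and $\int\sigma(1-\sigma)|p_n'|^2=n(n+1)$. Hence
$$
|\langle g,p_n\rangle|\le n^{-1}\|\sqrt\sigma\,g'\|. \tag{A2}
$$

## Appendix B. No concentration at null infinity

We complete Step 5 of Proposition 2 by showing that $\hat\rho(\{0\})=0$ when $\nu\to\infty$ and $\hat\omega=0$. In this case $\alpha/\nu\to0$ and $\hat\lambda=\hat V=1$. Lemma 1 gives $|u(0)|\lesssim1/\nu$. Complex conjugation reverses the signs of $\omega$ and $m$, so we may assume $\alpha\ge0$. Fix $\Theta\ge1$ and put $\sigma_*=\Theta\alpha^2/\nu^2$, which tends to zero.

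**The region $\sigma_*\le\sigma\le\delta$.** Let $\chi$ be a cutoff with values in $[0,1]$ which equals $1$ on $[0,\delta]$ and is supported in $[0,2\delta]$. Use (17) with $\mu=\chi\,\sigma/(\sigma+\sigma_*)$, or with $\mu=\chi$ if $\alpha=0$. We have $|G|\lesssim\alpha+\nu\sigma^2$ and $\alpha\mu\le\nu\sqrt{\sigma/\Theta}$. Hence
$$
\limsup\;\nu^2\int_{\sigma_*}^\delta\rho\,d\sigma\lesssim\limsup\int\mu|G||j|\,d\sigma\lesssim\Theta^{-1/2}+\delta^{3/2},
$$
with a constant independent of $\Theta$ and $\delta$. It therefore suffices to prove, for fixed $\Theta$ and $\alpha>0$, that
$$
\nu^2\int_0^{\sigma_*}\rho\,d\sigma\to0. \tag{B1}
$$

**The region $0\le\sigma\le\sigma_*$.** Constants may now depend on $\Theta$. On this interval
$$
G=\alpha(1+o(1)),\qquad G'=O(\alpha),\qquad DV=o(\alpha^2),\qquad(DV)'=O(\alpha^2).
$$
Define the real functions $\Gamma=G+\sqrt{G^2-DV}$ and $\xi=V/\Gamma$. They satisfy $\Gamma+D\xi=2G$ and
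$$
\Gamma=2\alpha(1+o(1)),\quad\Gamma'=O(\alpha),\quad\xi=\frac{\nu^2}{2\alpha}(1+o(1)),\quad\xi'=O(\nu^2/\alpha).
$$
For $U=i\Gamma u-Du'$, equation (7) gives
$$
U'-i\xi U=Pu+i(\Gamma'-G')u .
$$
Put $S(\sigma)=\int_0^\sigma\xi$. By (9), with suprema taken over $[0,\sigma_*]$,
$$
\sup|U|\lesssim\alpha|u(0)|+\alpha\|u\|+\|f\|+|R|\,\sup|I|,\qquad I(\sigma)=\int_0^\sigma p_{N+1}\,e^{-iS}\,d\sigma . \tag{B2}
$$
The first three terms tend to zero. Since $|R|\lesssim N^{1/2}$, the last one does too if $\sup|I|=o(N^{-1/2})$.

To show this, put $n=N+1$ and $\sigma=\sin^2(\vartheta/2)$, so that $\vartheta\lesssim\alpha/\nu$. The standard Legendre polynomial satisfies ([26], Theorem 8.21.13)
$$
P_n(\cos\vartheta)=\Big(\frac2{\pi n\sin\vartheta}\Big)^{1/2}\cos\Big(\big(n+\tfrac12\big)\vartheta-\frac\pi4\Big)+O\big((n\sin\vartheta)^{-3/2}\big).
$$
For $n\vartheta\le1$ this is trivially true. The remainder contributes $O(1/n)$ to $I$. The main term gives bounded multiples of
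$$
\int\sqrt{\sin\vartheta}\;e^{i(\pm(n+1/2)\vartheta-S)}\,d\vartheta .
$$
Here
$$
|\partial_\vartheta S|=\tfrac12\xi\sin\vartheta\le C_2\nu,\qquad\partial_\vartheta^2S=\tfrac12\xi\cos\vartheta+\tfrac14\xi'\sin^2\vartheta=\frac{\nu^2}{4\alpha}(1+o(1)).
$$
The amplitude and the derivative of the phase are monotone, so van der Corput's lemma applies ([27], Chapter VIII, §1.2).

* If $n\ge2C_2\nu$, the first derivative test bounds the integral by $O(1/n)$.
* If $n<2C_2\nu$, the second derivative test bounds it by $O(\sqrt\alpha/\nu)=o(\nu^{-1/2})=o(n^{-1/2})$.

So $\sup|I|=o(N^{-1/2})$, and (B2) gives $\sup|U|\to0$.

Finally, $\Gamma\rho=\operatorname{Im}(U\bar u)+Dj$. With $\nu\|u\|=1$ and $\nu\sqrt{\sigma_*}/\alpha=\sqrt\Theta$ we obtain
$$
\nu^2\int_0^{\sigma_*}\rho\,d\sigma\lesssim\frac{\nu^2}\alpha\Big(\sigma_*^{1/2}\sup|U|+\sigma_*^{3/2}J^{1/2}\Big)\|u\|=\sqrt\Theta\,\big(\sup|U|+\sigma_*J^{1/2}\big)\to0 .
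$$
This is (B1). ∎
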